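# The quantum period does not determine a Fano manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The programme to classify Fano manifolds by mirror symmetry rests on the conjecture that the quantum period determines a Fano manifold up to deformation. We disprove this conjecture. In every dimension at least 28 we construct two rigid Fano manifolds that lie in different deformation families and have the same Gromov–Witten invariants in all genera. We also construct arbitrarily many pairwise non-homeomorphic Fano manifolds, all defined over $\mathbb Q$, with the same quantum period. The construction also gives Fano families with no real member, and Galois conjugate Fano manifolds that are not homeomorphic.

## 1. Introduction

The quantum period of a complex Fano manifold $X$ is
$$G_X(t)=1+\sum_{d\ge2}t^d\sum_{-K_X\cdot\beta=d}\ \int_{[\overline{\mathcal M}_{0,1}(X,\beta)]^{\rm vir}}\mathrm{ev}^*[\mathrm{pt}]\,\psi^{d-2}.$$
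Two Fano manifolds are *deformation equivalent* if they are fibres of a smooth projective family of Fano manifolds over a connected base. The quantum period is constant in such a family. We call $X$ *rigid* if $H^1(X,T_X)=0$.

Coates, Corti, Galkin and Kasprzyk [CCGK] computed the quantum periods of all Fano threefolds and matched them with periods of Laurent polynomials. With Golyshev [CCGGK], they proposed classifying Fano manifolds by classifying these Laurent polynomials. The following conjecture underlies that programme. It is stated in [CKPT, §1], [KP, §3] and [CKV].

**Conjecture.** *A Fano manifold is determined up to deformation by its quantum period.*

### Previous results

The conjecture holds in dimension at most three, by the classification and the computations of [CCGK]. It has been open in dimension four and higher. Coates, Kasprzyk and Veneziale [CKV] proved that the period determines the dimension for weighted projective spaces and for toric varieties of Picard rank two.

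Galois conjugate varieties that are not homeomorphic go back to Serre [Se]. There are examples of general type [BCG] and simply connected examples [Sc]. To my knowledge, no Fano example was known.

### New results

**Theorem A.** *For every $d\ge28$ there are rigid Fano manifolds $Z_+$ and $Z_-$ of dimension $d$ such that:*

1. *$Z_+$ and $Z_-$ are not deformation equivalent.*
2. *There is a ring isomorphism $H^*(Z_+;\mathbb Z)\cong H^*(Z_-;\mathbb Z)$ that preserves Chern classes and all descendant Gromov–Witten invariants in every genus. In particular $G_{Z_+}=G_{Z_-}$.*
3. *$Z_-$ is the complex conjugate of $Z_+$. No member of either deformation family can be defined over $\mathbb R$.*

One might try to save the conjecture by working up to Galois conjugation, or up to homeomorphism. The next two theorems rule this out.

Let $n\ge3$ be odd, and put
$$m=\frac{n^2-1}{2},\qquad n^*=(-1)^{(n-1)/2}\,n.$$
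Consider the variety of pairs $(S,\Lambda)$, where $S\subset\mathbb C^N$ has dimension $n$ and $\Lambda\subset\mathfrak{sl}(S)$ is a maximal isotropic subspace for the form $\operatorname{tr}(xy)$. It has two connected components, $X_+(N)$ and $X_-(N)$.

**Theorem B.** *Let $n\ge5$ be odd and $N>(m-1)(n-1)$. Then $X_+(N)$ and $X_-(N)$ are rigid Fano manifolds of Picard rank two. They have the same quantum period and are not deformation equivalent.*

*If $n$ is a square, both are defined over $\mathbb Q$. Otherwise they are defined over $\mathbb Q(\sqrt{n^*})$ and are Galois conjugate, and all their Gromov–Witten invariants agree as in Theorem A(2).*

**Theorem C.** *Let $n>1$ be a power of a prime $p\equiv1\pmod4$, and let $k\ge1$. For all $N$ outside a set of density zero, the Fano manifolds*
$$X_+(N)^a\times X_-(N)^{k-a},\qquad 0\le a\le k,$$
*have the same quantum period and are pairwise non-homeomorphic.*

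Taking $n=25$ gives arbitrarily many pairwise non-homeomorphic Fano manifolds over $\mathbb Q$ with one quantum period. Taking $n=5$ and $k=1$ gives Galois conjugate Fano manifolds that are not homeomorphic, although their Gromov–Witten invariants agree in all genera.

Section 7 draws two further consequences for the classification programme. The conjecture remains open in dimensions 4 to 27 and in Picard rank one. Theorems A and B are explicit, but the proof of Theorem C does not give an explicit $N$.

### The idea

A reflection in a vector of the Cartan subalgebra of $\mathfrak{sl}_n$ exchanges the two families of maximal isotropic subspaces. It commutes with the maximal torus, but no isometry exchanging the families commutes with all of $GL_n$. This is an instance of Dynkin's observation that homomorphisms into $SO(2m)$ can be conjugate on a maximal torus without being conjugate [Dy]; see also [Lar].

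We turn this into geometry by using a large Grassmannian as a Fano approximation to $BGL_n$. The quantum period only sees the torus. We prove this by localization, in the spirit of Fan and Lee's comparison of projective bundles [FL]. The topology also sees finite Heisenberg subgroups, which we detect using the Sullivan conjecture.

## 2. The varieties

Throughout, $n\ge3$ is odd and $N\ge2n+1$. Note that $m$ is even.

Give $\mathfrak g=\mathfrak{sl}_n(\mathbb C)$ the trace form. Its maximal isotropic subspaces have dimension $m$ and form two $SO(\mathfrak g)$-orbits $F_+$ and $F_-$. An isometry of determinant $-1$ exchanges the orbits. Two such subspaces $\Lambda,\Lambda'$ lie in the same orbit if and only if $\dim\Lambda/(\Lambda\cap\Lambda')$ is even.

**Lemma 2.1.** *An automorphism $\sigma$ of the field $\mathbb C$ preserves $F_+$ and $F_-$ if it fixes $\sqrt{n^*}$, and exchanges them otherwise.*

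*Proof.* The rational basis of $\mathfrak g$ consisting of the $E_{ij}$ with $i\ne j$ and the $E_{ii}-E_{i+1,i+1}$ has Gram determinant $(-1)^{n(n-1)/2}n=n^*$.

Given $\Lambda$, extend a basis $e_1,\dots,e_m$ of $\Lambda$ to a hyperbolic basis $e_1,f_1,\dots,e_m,f_m$ of $\mathfrak g$. Its Gram determinant is $(-1)^m=1$. Let $\delta(\Lambda)$ be the determinant of the rational basis with respect to this one. Then $\delta(\Lambda)^2=n^*$.

Any two hyperbolic bases differ by an isometry. That isometry has determinant $1$ exactly when the corresponding subspaces lie in the same orbit. So $\delta$ is well defined, is constant on each orbit, and takes opposite values on the two orbits. Finally, $\delta(\sigma\Lambda)=\sigma(\delta(\Lambda))$. ∎

Let $B=\operatorname{Gr}(n,N)$, with tautological subbundle $S$ and Plücker class $H$. Let $V=\mathfrak{sl}(S)$ be the bundle of traceless endomorphisms of $S$. It is the orthogonal bundle associated with $S$ by $GL_n\to SO(\mathfrak g)$. The varieties $X_\pm=X_\pm(N)$ are the associated bundles with fibres $F_\pm$. By Lemma 2.1 they are defined over $\mathbb Q(\sqrt{n^*})$, and they are Galois conjugate if $n$ is not a square.

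Let $Y\to B$ be the bundle of isotropic subspaces of $V$ of dimension $m-1$. It is defined over $\mathbb Q$. Each such subspace lies in exactly one maximal isotropic subspace of each family. This gives two $\mathbb P^{m-1}$-bundles $Y\to X_\pm$.

We write $\pi$ for each projection to $B$, and usually omit pullbacks.

**Lemma 2.2.**

1. *$H^0(B,\mathcal End\,V)=\mathbb C$, and $H^i(B,\bigwedge^2V)=0$ for all $i$.*
2. *$\bigwedge^mV\otimes\mathcal O((n-1)H)$ is globally generated.*

*Proof.* For $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$, the Schur bundle $\Sigma^\lambda S^*$ is globally generated if $\lambda_n\ge0$. By Bott's theorem [Bo], it has no cohomology if $-(N-n)\le\lambda_n\le-1$.

Every summand of $V\otimes V$ has $\sum\lambda_i=0$ and $\lambda_n\ge-2$. So every nontrivial summand has no cohomology. Since $\mathfrak g$ is irreducible, the trivial summand occurs once, and it lies in $\operatorname{Sym}^2V$. This proves (1).

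Exactly $n-1$ roots have last coordinate $-1$, and the others have nonnegative last coordinate. So every summand of $\bigwedge^mV$ has $\lambda_n\ge-(n-1)$. This proves (2). ∎

Let $U_\pm\subset\pi^*V$ be the tautological bundle on $X_\pm$, and set
$$L_\pm=\det U_\pm^*\otimes\mathcal O((n-1)H).$$
This line bundle is $\pi$-ample, and it is globally generated by Lemma 2.2(2). Since $T_{X_\pm/B}=\bigwedge^2U_\pm^*$, we have, in additive notation,
$$-K_{X_\pm}=(m-1)L_\pm+\bigl(N-(m-1)(n-1)\bigr)H.\tag{1}$$

A nef, relatively ample class plus the pullback of an ample class is ample. Hence **$X_\pm$ is Fano for $N>(m-1)(n-1)$**. It has Picard rank two, since its base and fibre have Picard rank one.

## 3. Rigidity and automorphisms

We use the following results of Bott and Demazure [Bo, De]. Let $F$ be a projective homogeneous space, other than a point, of the adjoint group $G$ of type $D_m$, with $m\ge4$. Then $H^0(F,T_F)=\operatorname{Lie}G$ and $H^i(F,T_F)=0$ for $i>0$. Moreover $\operatorname{Aut}(F)/G$ is the group of Dynkin diagram symmetries preserving the set of marked nodes. In particular,
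$$\begin{aligned}\operatorname{Aut}\,OG(m-1,\mathfrak g)&=O(\mathfrak g)/\{\pm1\}&&(m\ge4),\\ \operatorname{Aut}F_\pm&=SO(\mathfrak g)/\{\pm1\}&&(m\ge5).\end{aligned}\tag{2}$$

**Lemma 3.1.** *Each $E\in\{X_+,X_-,Y\}$ is rigid, and $\operatorname{Aut}^0(E)=PGL_N$.*

*Proof.* The results just quoted give $R\pi_*T_{E/B}=\bigwedge^2V$, which has no cohomology by Lemma 2.2. Hence $H^i(E,T_E)=H^i(B,T_B)$. This is $\mathfrak{sl}_N$ for $i=0$ and vanishes otherwise. The group $PGL_N$ acts faithfully on $E$, so it is $\operatorname{Aut}^0(E)$. ∎

**Proposition 3.2.** *We have $\operatorname{Aut}(Y)=PGL_N$. If $n\ge5$, then $X_+\not\cong X_-$.*

*Proof.* Let $\varphi:E\to E'$ be an automorphism of $Y$, or an isomorphism $X_+\to X_-$ with $n\ge5$.

We first arrange that $\varphi$ lies over the identity of $B$. By Lemma 3.1, conjugation by $\varphi$ is an automorphism of $PGL_N$. After composing $\varphi$ with an element of $PGL_N$, we may assume this automorphism is $g\mapsto g$ or $g\mapsto(g^{\mathsf T})^{-1}$.

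In the first case, $x\mapsto\pi\varphi(x)$ is an equivariant map $E\to\operatorname{Gr}(n,N)$. In the second, $x\mapsto\pi\varphi(x)^\perp$ is an equivariant map $E\to\operatorname{Gr}(N-n,N)$.

A point $x$ over $S$ is fixed by the group $\{g\in GL_N:g|_S=\mathrm{id}\}$. This group is transitive on $\mathbb C^N\setminus S$, so every proper subspace it preserves is contained in $S$. Since $N-n>n$, the second case is impossible. In the first case $\pi\varphi(x)=S$, as wanted.

By (2), $\varphi$ is now given by a holomorphic section of the bundle of groups $O(V)/\{\pm1\}$. Since $B$ is simply connected, this section lifts to a holomorphic isometry of $V$. By Lemma 2.2(1), the isometry is $\pm1$, so it fixes every subspace of every fibre.

For $Y$, this says that $\varphi$ is the identity. For an isomorphism $X_+\to X_-$, it is a contradiction. ∎

**Lemma 3.3.** *Deformation equivalent rigid Fano manifolds are isomorphic.*

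*Proof.* A Fano manifold $X$ has $H^2(X,T_X)=0$ by Akizuki–Nakano vanishing. So the moduli stack of Fano manifolds is smooth, and its connected components are irreducible. A rigid Fano manifold is an open point of this stack, and an irreducible stack has at most one open point. ∎

## 4. Proof of Theorem A

**Lemma 4.1.** *Let $Z$ be a smooth projective variety paved by affine spaces, and let $\sigma\in\operatorname{Aut}(\mathbb C)$. There is a ring isomorphism $H^*(Z;\mathbb Z)\cong H^*(Z^\sigma;\mathbb Z)$ preserving Chern classes and all descendant Gromov–Witten invariants.*

*Proof.* For both varieties the cycle map from the Chow ring to cohomology is an isomorphism. Base change by $\sigma$ identifies their Chow rings, Chern classes and curve classes.

The stacks of stable maps, their evaluation maps, cotangent lines and virtual classes are defined algebraically [Be, BF], and they commute with this base change. Each invariant is therefore the degree of a zero-cycle that base change carries to the corresponding zero-cycle for $Z^\sigma$. Base change preserves degrees. ∎

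The lemma applies to $X_\pm$ and $Y$, which are trivial bundles with cellular fibre over each Schubert cell of $B$. It also applies to projectivizations of vector bundles over them.

### Construction

Take $n=3$ and $N=9$. Then $m=4$ and $\dim Y=18+9=27$.

Let $W$ be the tautological rank-three bundle on $Y$, and put $u=c_1(W^*)$. The exact sequence
$$0\to T_{Y/B}\to W^*\otimes(V/W)\to\operatorname{Sym}^2W^*\to0$$
gives $c_1(T_{Y/B})=8u-4u=4u$. The line bundles $U_+/W$ and $U_-/W$ are dual, so $L_++L_-=2u+4H$. Therefore
$$-K_Y=2L_++2L_-+H.\tag{3}$$
The classes $L_\pm$ are nef and their sum is $\pi$-ample. So every combination of $L_+$, $L_-$ and $H$ with positive coefficients is ample.

For $r\ge1$, put $\mathcal E_\pm=\mathcal O_Y^{\oplus r}\oplus L_\pm^{-1}$. Let
$$q:Z_\pm=\mathbb P(\mathcal E_\pm)\to Y$$
be the bundle of lines in $\mathcal E_\pm$. It has dimension $27+r$.

Since $n^*=-3$, complex conjugation exchanges $L_+$ and $L_-$. So $Z_-$ is the complex conjugate of $Z_+$, and Lemma 4.1 gives part (2) of the theorem.

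### The varieties are Fano and rigid

The class $\xi=c_1(\mathcal O_{Z_\pm}(1))$ is $q$-ample. It is nef because $\mathcal E_\pm^*$ is globally generated. We have
$$-K_{Z_\pm}=(r+1)\xi+q^*(-K_Y-L_\pm),$$
and $-K_Y-L_\pm$ is ample by (3). So $Z_\pm$ is Fano.

The complex $Rq_*T_{Z_\pm/Y}$ is the bundle of traceless endomorphisms of $\mathcal E_\pm$. This is a sum of line bundles $A\in\{\mathcal O,L_\pm,L_\pm^{-1}\}$. For each of them $A-K_Y$ is ample by (3), so $H^1(Y,A)=0$ by Kodaira vanishing. Since also $H^1(Y,T_Y)=0$, the manifold $Z_\pm$ is rigid.

### The varieties are not isomorphic

We first show that the fibration $q$ is intrinsic to $Z_\pm$. By Blanchard's lemma, a connected group action descends along any proper morphism $q$ with $q_*\mathcal O=\mathcal O$ [BSU, §4.2]. This gives a homomorphism
$$\operatorname{Aut}^0(Z_\pm)\to\operatorname{Aut}^0(Y)=PGL_9.$$
It is surjective because $GL_9$ acts on $Z_\pm$. Since $H^0(Y,L_\pm^{-1})=0$, its kernel is
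$$\operatorname{Aut}(\mathcal E_\pm)/\mathbb C^*=R_\pm\rtimes GL_r,\qquad R_\pm=\operatorname{Hom}(L_\pm^{-1},\mathcal O^{\oplus r}).$$
Thus $R_\pm$ is the unipotent radical of $\operatorname{Aut}^0(Z_\pm)$.

The group $R_\pm$ fixes the divisor $\mathbb P(\mathcal O^{\oplus r})$ pointwise. Since $L_\pm$ is globally generated, $R_\pm$ is transitive on the complement of that divisor in each fibre of $q$. So the fibres of $q$ are exactly the closures of the positive-dimensional $R_\pm$-orbits.

An isomorphism $Z_+\to Z_-$ would therefore descend to an automorphism of $Y$. By Proposition 3.2, $\operatorname{Aut}(Y)$ is connected, so it acts trivially on the discrete group $\operatorname{Pic}Y$. We would obtain $\mathcal E_+\cong\mathcal E_-\otimes A$ for some line bundle $A$.

Restrict to a line in a fibre of $Y\to X_+$. On this line $L_+$ is trivial and $L_-$ has positive degree. So $\mathcal E_+$ is trivial there, while $\mathcal E_-\otimes A$ has summands of different degrees. This is a contradiction.

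Lemma 3.3 now gives part (1). If the family of $Z_+$ contained a manifold defined over $\mathbb R$, it would coincide with its conjugate family, which is that of $Z_-$. The same holds with the signs reversed. This proves part (3). ∎

## 5. Proof of Theorem B

Equation (1), Lemmas 2.1, 3.1, 3.3 and 4.1, and Proposition 3.2 give everything except the equality of quantum periods when $n$ is a square. The following argument works for every odd $n$ and does not use Galois conjugation.

**Proposition 5.1.** *If $N>(m-1)(n-1)$, then $G_{X_+}=G_{X_-}$.*

*Proof.* The diagonal torus $\mathbb T\subset GL_N$ acts on $B$ and on $X_\pm$.

**Step 1: a reflection over a covering of the invariant curves.** Let $\Gamma\subset B$ be the reduced union of the $\mathbb T$-invariant curves. In the standard chart around a coordinate subspace $\langle e_i:i\in I\rangle$, the bundle $S$ has the basis
$$v_i=e_i+\sum_{j\notin I}a_{ij}e_j\qquad(i\in I).$$
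In this chart, $\Gamma$ is the locus where at most one $a_{ij}$ is nonzero.

On $\Gamma$, the lines $\mathbb Cv_i$ give the unique decomposition of $S$ into $n$ lines with disjoint supports. These unordered decompositions therefore agree on overlaps. Their orderings form a $\mathbb T$-equivariant finite étale cover $\widetilde\Gamma\to\Gamma$.

Over $\widetilde\Gamma$, the bundle $S$ is equivariantly a sum of $n$ line bundles. The endomorphism $h=\operatorname{diag}(1,-1,0,\dots,0)$ is an invariant section of $V$ with $\operatorname{tr}(h^2)=2$. Reflection in $h$ has determinant $-1$. It gives an equivariant isomorphism over $\widetilde\Gamma$,
$$\theta:X_+\times_B\widetilde\Gamma\longrightarrow X_-\times_B\widetilde\Gamma.$$

Choose a fixed point $b\in B$, a point $\tilde b\in\widetilde\Gamma$ over it, and a fixed point $x_+\in X_+$ over $b$. Define $x_-$ by $\theta(x_+,\tilde b)=(x_-,\tilde b)$.

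**Step 2: the fixed loci agree.** Fix $d\ge2$. Consider the stack of one-pointed genus-zero stable maps to $X_\pm$ of anticanonical degree $d$. Let $\mathcal M_\pm$ be the open and closed part of its $\mathbb T$-fixed locus where the marked point lies over $b$. As usual, a finite cover of $\mathbb T$ acts on the universal curve over $\mathcal M_\pm$.

For a family $f:C\to X_\pm$ in $\mathcal M_\pm$, the map $\pi f$ factors through $\Gamma$ as a map of schemes. This is clear if $\pi f$ has degree zero. Otherwise, its stabilization is pulled back from the fixed locus of some $\overline{\mathcal M}_{0,1}(B,e)$. That stack is smooth, so its fixed locus is smooth. The universal curve over the fixed locus is then reduced, and hence maps into $\Gamma$.

Nodal curves of genus zero are simply connected. So $\pi f$ has a unique lift to $\widetilde\Gamma$ sending the marked section to $\tilde b$. By uniqueness, this lift is equivariant and compatible with base change.

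Applying $\theta$ turns a family of fixed stable maps to $X_+$ into a family of fixed stable maps to $X_-$. The curve, the contracted components and the map to $B$ are unchanged. The pullbacks of $T_{X_\pm/B}$ are equivariantly isomorphic. Hence the pullbacks of $T_{X_\pm}$ have the same equivariant $K$-class, and in particular $d$ is unchanged.

Using $\theta^{-1}$ for the inverse, we obtain an isomorphism $\mathcal M_+\cong\mathcal M_-$. It identifies the universal curves and the equivariant $K$-classes of the restricted virtual tangent complexes.

**Step 3: their contributions agree.** Lift the point class to the equivariant class $[x_\pm]$. It restricts to zero over every fixed point of $B$ other than $b$. By virtual localization [GP], the coefficient of $t^d$ in $G_{X_\pm}$ is
$$\int_{[\mathcal M_\pm]^{\rm vir}}\frac{\mathrm{ev}^*[x_\pm]\ \psi^{d-2}}{e(N^{\rm vir})}.\tag{4}$$

The restriction of $[x_\pm]$ to the fibre over $b$ is $e(T_bB)$ times the class of $x_\pm$ in that fibre. So the isomorphism of Step 2 matches the numerators in (4). It also matches the denominators, which depend only on the moving part of the $K$-class of the virtual tangent complex.

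Finally, a virtual class depends only on the stack and the $K$-class of its virtual tangent complex, by Siebert's formula [Si]. Explicitly, suppose the complex is $[E_0\to E_1]$ and $\mathcal C\subset E_1$ is the associated cone. The virtual class is the part of expected dimension of
$$c(E_1-E_0)\cap\bigl(c(E_0)\cap s(\mathcal C)\bigr),$$
and the class in parentheses depends only on the intrinsic normal cone $[\mathcal C/E_0]$.

The virtual tangent complex of $\mathcal M_\pm$ is the fixed part of the restricted complex in Step 2. So the virtual classes match, and the two integrals (4) are equal. ∎

## 6. Proof of Theorem C

Let $n>1$ be a power of a prime $p\equiv1\pmod4$. Fix $k$ and put
$$M_a(N)=X_+(N)^a\times X_-(N)^{k-a}.$$
For large $N$ these manifolds are Fano. They have the same quantum period by Proposition 5.1 and the formula $G_{X\times X'}=G_XG_{X'}$ [CCGK, Corollary E.4].

We distinguish them by pulling back their tangent bundles to skeleta of the classifying space of a Heisenberg group.

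### 6.1 A parity invariant

Let $P$ be the extraspecial group of order $pn^2$ and exponent $p$. Its quotient $A$ by the centre is an $\mathbb F_p$-vector space with $n^2$ elements. Fix an irreducible representation $\rho_0:P\to U(n)$.

If $\rho:P\to U(n)$ is irreducible, its character vanishes off the centre. So $\rho\otimes\bar\rho$ is the regular representation of $A$. Under conjugation by $\rho$ we therefore have
$$\mathfrak g=\bigoplus_{1\ne\chi\in\widehat A}\ell_\chi,$$
where each $\ell_\chi$ is a line. The trace form pairs $\ell_\chi$ with $\ell_{\bar\chi}$.

Call $\Phi\subset\widehat A\setminus\{1\}$ a *half-system* if it contains exactly one element of each pair $\{\chi,\bar\chi\}$. The $P$-invariant maximal isotropic subspaces of $\mathfrak g$ are exactly
$$\Lambda_\Phi(\rho)=\bigoplus_{\chi\in\Phi}\ell_\chi,$$
for half-systems $\Phi$. The subspaces $\Lambda_\Phi(\rho)$ and $\Lambda_\Psi(\rho)$ lie in the same family if and only if $|\Phi\setminus\Psi|$ is even.

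Identify $\Phi$ with $\sum_{\chi\in\Phi}\chi$ in the representation ring $R(A)$, and put
$$w(\Phi)=\textstyle\bigwedge^2\Phi+\bigwedge^2\bar\Phi.$$
This is the complexification of the real tangent representation of $F_\pm$ at $\Lambda_\Phi(\rho)$.

**Lemma 6.1.** *If $w(\Phi)=w(\Psi)$, then $|\Phi\setminus\Psi|$ is even.*

*Proof.* Write $\Phi(x)=\sum_{\chi\in\Phi}\chi(x)$ for $x\in A$. The representation $\Phi+\bar\Phi$ does not depend on $\Phi$, and
$$\textstyle\bigwedge^2(\Phi+\bar\Phi)=w(\Phi)+\Phi\bar\Phi.$$
So $\Phi(x)$ and $\Psi(x)$ have the same real part and the same modulus.

Let $D=\{x:\Psi(x)\ne\Phi(x)\}$. For $x\in D$ we have $\Psi(x)=\overline{\Phi(x)}$. Multiplying $x$ by $c\in\mathbb F_p^\times$ acts on character values by a Galois automorphism. So $D$ is a union of lines with the origin removed.

Put $\eta=1_\Phi-1_{\bar\Phi}$ and $\hat\eta(x)=\sum_\chi\eta(\chi)\chi(x)=\Phi(x)-\overline{\Phi(x)}$. Parseval's identity for $1_\Phi-1_\Psi$ gives
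$$2\,|\Phi\setminus\Psi|\cdot|A|=\sum_{x\in D}|\hat\eta(x)|^2.\tag{5}$$

Fix $x\ne0$ and a primitive $p$-th root of unity $\zeta$. For $i\in\mathbb F_p$, put $s_i=\sum_{\chi(x)=\zeta^i}\eta(\chi)$. Then $s_{-i}=-s_i$. For $i\ne0$, the integer $s_i$ is a sum of $|A|/p$ signs, so it is odd.

We have $\hat\eta(cx)=\sum_is_i\zeta^{ic}$ and $\hat\eta(0)=0$. Parseval's identity on $\mathbb F_p$ gives
$$\sum_{c\ne0}|\hat\eta(cx)|^2=2p\sum_{i=1}^{(p-1)/2}s_i^2.$$
Since $(p-1)/2$ is even, this is divisible by $4$. Summing over the lines in $D$ shows that (5) is divisible by $4$. As $|A|$ is odd, $|\Phi\setminus\Psi|$ is even. ∎

**Lemma 6.2.** *Let $\rho:P\to U(n)$ be isomorphic to $\rho_0$ or $\bar\rho_0$. If $w(\Psi)=w(\Phi)$, then $\Lambda_\Psi(\rho)$ and $\Lambda_\Phi(\rho_0)$ lie in the same family.*

*Proof.* By Lemma 6.1 we may take $\Psi=\Phi$. Since $U(n)$ is connected, it preserves each family. So it suffices to treat $\rho=\bar\rho_0$.

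The subspace $\Lambda_\Phi(\bar\rho_0)$ is the complex conjugate of $\Lambda_{\bar\Phi}(\rho_0)$. Complex conjugation preserves each family by Lemma 2.1, because $n^*=n>0$. Finally, $|\Phi\setminus\bar\Phi|=m$ is even. ∎

A *datum of type $a$* is a tuple $\mathbf d=(\rho_i,\Lambda_i)_{i=1}^k$, where $\rho_i:P\to U(n)$ is a homomorphism and $\Lambda_i$ is a $\rho_i$-invariant maximal isotropic subspace. We require $\Lambda_i\in F_+$ for $i\le a$ and $\Lambda_i\in F_-$ for $i>a$. Define elements of $R(P)$ by
$$\alpha(\mathbf d)=\sum_i(\rho_i+\bar\rho_i),\qquad
\tau(\mathbf d)=\sum_i\Bigl({\textstyle\bigwedge^2}\Lambda_i+{\textstyle\bigwedge^2}\bar\Lambda_i-2\rho_i\bar\rho_i\Bigr).$$

**Lemma 6.3.** *The set of pairs $(\alpha(\mathbf d),\tau(\mathbf d))$, as $\mathbf d$ ranges over the data of type $a$, determines $a$.*

*Proof.* Choose $\Phi$ such that $w(\Phi)$ is a vertex of the convex hull of all the $w(\Psi)$ in $R(A)\otimes\mathbb R$. Let $F_\varepsilon$ be the family containing $\Lambda_\Phi(\rho_0)$.

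Two different types have different numbers of factors of sign $\varepsilon$, say $c>c'$. Form a datum $\mathbf d$ of the first type as follows. Use $(\rho_0,\Lambda_\Phi(\rho_0))$ on the $c$ factors of sign $\varepsilon$. On the other factors use trivial homomorphisms and arbitrary subspaces of the required family.

Suppose a datum $\mathbf d'=(\rho_i',\Lambda_i')$ of the second type has the same $\alpha$ and $\tau$. Equality of $\alpha$ forces exactly $c$ of the $\rho_i'$ to be isomorphic to $\rho_0$ or $\bar\rho_0$, and the rest to be trivial. For those $c$ indices, write $\Lambda_i'=\Lambda_{\Psi_i}(\rho_i')$.

Equality of $\tau$ gives $\sum w(\Psi_i)=c\,w(\Phi)$. Since $w(\Phi)$ is a vertex, each $w(\Psi_i)$ equals $w(\Phi)$. By Lemma 6.2, all $c$ of these subspaces lie in $F_\varepsilon$. So $c'\ge c$, a contradiction. ∎

### 6.2 Maps from $BP$

Put
$$X_\pm(\infty)=\bigcup_NX_\pm(N)=EU(n)\times_{U(n)}F_\pm,$$
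and define $M_a(\infty)$ as the corresponding product. It is simply connected and has finitely generated homotopy groups. The inclusion $M_a(N)\subset M_a(\infty)$ is $2(N-n)$-connected, because the inclusion of Grassmannians is.

Let $S_i$ and $U_i$ be the tautological bundles from the $i$-th factor. In the complex $K$-theory of $M_a(\infty)$, put
$$\alpha=\sum_i(S_i+\bar S_i),\qquad
\tau=\sum_i\Bigl({\textstyle\bigwedge^2}U_i+{\textstyle\bigwedge^2}\bar U_i-2S_i\bar S_i\Bigr).$$
Since $T_B=NS^*-S\otimes S^*$ and $T_{X_\pm/B}=\bigwedge^2U_\pm^*$, the complexified real tangent bundle is
$$TM_a(N)\otimes_{\mathbb R}\mathbb C=(N\alpha+\tau)|_{M_a(N)}.\tag{6}$$

A datum $\mathbf d$ of type $a$ defines a map $BP\to M_a(\infty)$. It pulls $\alpha$ and $\tau$ back to the classes of $\alpha(\mathbf d)$ and $\tau(\mathbf d)$.

We use three theorems about a finite $p$-group $P$. Choose a CW model of $BP$ with finite skeleta $BP^{(j)}$, and let $I\subset R(P)$ be the augmentation ideal.

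- **Atiyah's completion theorem** [At, AT]. We have $K(BP)=\varprojlim K(BP^{(j)})=\mathbb Z\oplus(I\otimes\mathbb Z_p)$. In particular $R(P)$ embeds in $K(BP)$.
- **The Dwyer–Zabrodsky theorem** [DZ]. Every map $BP\to BU(n)$ is homotopic to one induced by a homomorphism $P\to U(n)$.
- **The generalized Sullivan conjecture**, proved in [Ca, La]. For a finite $P$-CW complex $F$, the map $(F^P)^\wedge_p\to(F^\wedge_p)^{hP}$ is a weak equivalence. Here $(-)^\wedge_p$ is Bousfield–Kan completion, and $(-)^{hP}$ is the space of equivariant maps from $EP$.

**Lemma 6.4.** *For every map $g:BP\to M_a(\infty)$ there is a datum $\mathbf d$ of type $a$ with $g^*\alpha=\alpha(\mathbf d)$ and $g^*\tau=\tau(\mathbf d)$.*

*Proof.* We may work with one factor $EU(n)\times_{U(n)}F$, where $F=F_\pm$. By Dwyer–Zabrodsky and homotopy lifting, we may assume that $g$ covers $B\rho$ for a homomorphism $\rho$. Then $g$ comes from a section $s$ of $EP\times_PF\to BP$, that is, from an equivariant map $EP\to F$.

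By the Sullivan conjecture, the composite $EP\to F\to F^\wedge_p$ is equivariantly homotopic to the constant map at some $\Lambda\in F^P$. Let $s_\Lambda$ be the section defined by $\Lambda$. Then $s$ and $s_\Lambda$ become homotopic in $EP\times_PF^\wedge_p$.

Since $F$ is simply connected, $F\to F^\wedge_p$ is a mod $p$ homology equivalence. So is $EP\times_PF\to EP\times_PF^\wedge_p$. The latter map therefore induces isomorphisms on $K$-theory with coefficients in $\mathbb Z/p^e$, for all $e$.

It follows that for any $y\in K(EP\times_PF)$, the difference $s^*y-s_\Lambda^*y$ is divisible by every power of $p$. By Atiyah's theorem it is zero. Take the datum $(\rho,\Lambda)$. ∎

### 6.3 From finite $N$ to the limit

**Lemma 6.5.** *Suppose $M_a(N)$ and $M_b(N)$ are homeomorphic along a sequence $N\to\infty$ that converges in $\mathbb Z_p$ to some $\nu\notin\mathbb Q$. Then $a=b$.*

*Proof.* Let $h_N:M_a(N)\to M_b(N)$ be homeomorphisms. Rational Pontryagin classes are topological invariants [No]. So $h_N$ preserves the Chern character of the complexified tangent bundle. These manifolds are paved by complex affine spaces, so their $K$-theory is torsion-free. Hence $h_N$ preserves the class (6).

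Let $\mathbf d$ be a datum of type $a$, and let $f:BP\to M_a(\infty)$ be its map. Deform the restriction of $f$ to $BP^{(2N-2n)}$ into $M_a(N)$, and compose with $h_N$. This gives maps $g_N:BP^{(2N-2n)}\to M_b(\infty)$ such that
$$g_N^*(N\alpha+\tau)=N\alpha(\mathbf d)+\tau(\mathbf d)\quad\text{in }K(BP^{(2N-2n)}).\tag{7}$$

For fixed $j$, only finitely many homotopy classes of maps $BP^{(j)}\to M_b(\infty)$ extend to $BP^{(j+1)}$. Indeed, such a class is determined by its composite with the map to the $j$-th Postnikov section. That composite extends to $BP$. There are finitely many classes of maps from $BP$ to the Postnikov section, because $H^i(BP;\pi_iM_b(\infty))$ is finite for $i\ge2$.

By a diagonal argument, pass to a subsequence along which the homotopy class of $g_N|_{BP^{(j)}}$ is eventually constant for every $j$. By homotopy extension, these limiting classes are the restrictions of one map $g:BP\to M_b(\infty)$.

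Let $\mathbf d'$ be the datum of type $b$ that Lemma 6.4 attaches to $g$. Put
$$u=\alpha(\mathbf d')-\alpha(\mathbf d)\in I,\qquad v=\tau(\mathbf d')-\tau(\mathbf d)\in I.$$
By (7), for each $j$ the class $Nu+v$ restricts to zero on $BP^{(j)}$ for all large $N$ in the subsequence.

The image of $I\otimes\mathbb Z_p$ in $K(BP^{(j)})$ is finitely generated and is divisible by every prime other than $p$. So it is a finite $p$-group. Since $N\to\nu$ in $\mathbb Z_p$, the class $\nu u+v$ also restricts to zero on $BP^{(j)}$. This holds for all $j$, so
$$\nu u+v=0\quad\text{in }I\otimes\mathbb Z_p.$$
The elements $u$ and $v$ lie in the free abelian group $I$, and $\nu$ is irrational. Hence $u=v=0$.

Thus every pair $(\alpha(\mathbf d),\tau(\mathbf d))$ of type $a$ also occurs for type $b$. The converse follows by using $h_N^{-1}$. Lemma 6.3 gives $a=b$. ∎

*End of the proof of Theorem C.* Fix $a\ne b$, and let $\mathcal N$ be the set of $N$ for which $M_a(N)$ and $M_b(N)$ are homeomorphic. By Lemma 6.5, every accumulation point of $\mathcal N$ in $\mathbb Z_p$ is rational.

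The accumulation points therefore form a countable compact set, which has Haar measure zero. For any $\epsilon>0$, we can cover this set by finitely many residue classes of total measure less than $\epsilon$. By compactness of $\mathbb Z_p$, only finitely many elements of $\mathcal N$ lie outside those classes. So $\mathcal N$ has density zero.

There are finitely many pairs $(a,b)$, and the theorem follows. ∎

## 7. Consequences for the classification programme

A Laurent polynomial $f$ is a *mirror* of $X$ if $G_X(t)$ is the constant term of $e^{tf}$. One also expects $X$ to degenerate to the toric variety defined by the Newton polytope of $f$ [CKPT, KP]. Adding this information does not repair the conjecture.

**Corollary 7.1.** *The two deformation families in Theorem A have the same Laurent polynomial mirrors and degenerate to the same toric varieties.*

*Proof.* The first statement follows from $G_{Z_+}=G_{Z_-}$. For the second, apply complex conjugation to a degeneration. It exchanges the two families and preserves the isomorphism class of the special fibre, since toric varieties are defined over $\mathbb Q$. ∎

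So either these families have no Laurent polynomial mirror, or each of their mirrors belongs to two different families. In both cases, Laurent polynomial mirrors do not classify the Fano manifolds of any dimension $d\ge28$.

Finally, [CCGK, Theorem A.1] presents every Fano threefold as the zero locus of a section of a homogeneous vector bundle on a GIT quotient $W/\!\!/G$. Here $W$ is a representation of a product $G$ of general linear groups. The authors show that this fails in dimension 66, using non-unirational moduli [CCGK, §106]. It already fails in dimension 28, and it fails for rigid manifolds.

**Corollary 7.2.** *No member of the deformation family of $Z_\pm$ is the zero locus of a section of a homogeneous vector bundle on a projective quotient $W/\!\!/G$, cut out transversally inside the smooth locus.*

*Proof.* The group, the representations and the stability condition are defined over $\mathbb Q$. Hence so are the quotient and the bundle. The sections whose zero locus is a Fano manifold, cut out transversally inside the smooth locus, form a Zariski open subset of a vector space. This subset is connected and stable under complex conjugation. So every such zero locus is deformation equivalent to its complex conjugate. By Theorem A, no member of the family of $Z_\pm$ has this property. ∎
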